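\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\T}{\hat{\mathbb{T}}_{2i}^{r}}

\begin{document}
\title{\bf\Large An elementary proof of the odd hypergraph Mantel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Liu, Zhang, Zhao and Zhu proved that, for odd $r$, every $r$-uniform hypergraph with three edges has Tur\'an density strictly below $1/2$. Their proof uses a stability theorem, and a later proof uses entropy and the Erd\H{o}s--Ko--Rado theorem. We give a short proof from first principles, with the bound $1/2-1/(2r)$. It consists of a greedy embedding, one application of the Cauchy--Schwarz inequality, and the fact that an odd number of objects cannot be split in half.
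\end{abstract}

\section{Introduction}\label{SEC:Introduction}
An \emph{$r$-graph} $\cH$ is a family of $r$-element subsets, called \emph{edges}, of a finite vertex set $V(\cH)$, and $|\cH|$ is its number of edges. For an $r$-graph $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $r$-graph that is \emph{$F$-free}, meaning that it contains no copy of $F$. The \emph{Tur\'an density} of $F$ is $\pi(F)\coloneqq\lim_{n\to\infty}\ex(n,F)/\binom{n}{r}$. Isolated vertices do not affect $\pi(F)$, so we always assume that $F$ has none. Few Tur\'an densities are known when $r\ge3$; see the survey~\cite{Kee11}.

Three is the smallest number of edges for which $\pi(F)$ can be positive. Put
\begin{align*}
    \gamma(r)\coloneqq\max\left\{\pi(F)\colon \text{$F$ is an $r$-graph and $|F|=3$}\right\}.
\end{align*}
Mantel's theorem~\cite{Man07} gives $\gamma(2)=1/2$, and Sidorenko~\cite{Sid89} proved that $\gamma(r)\le1/2$ for all $r$. Equality holds in every even uniformity, because Frankl~\cite{Fra90} showed that the \emph{expanded triangle} $\mathbb{T}_{2k}$, obtained from a triangle by replacing its vertices with disjoint $k$-sets, has Tur\'an density $1/2$. Keevash~\cite{Kee05} asked whether equality can hold for odd $r$.

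Hou, Liu, Zhang, Zhao and Zhu~\cite{HLZZZ25} showed that it cannot. They reduced the question to suspensions of expanded triangles, and then applied the Keevash--Sudakov stability theorem~\cite{KS05} to the links of the vertices. They also announced, without proof, the bound $\gamma(r)\le\lfloor r/2\rfloor/r$. The required estimate for suspensions is a special case of a theorem of Chen, Liu, Yang and Zhu~\cite[Theorem~1.1]{CLYZ26}. That proof combines the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61} with three tools from the entropy method of Chao and Yu~\cite{CY24}: the reduction of Tur\'an densities to entropy, the sampling lemma for partial forests, and the mixture bound.

The purpose of this note is to prove the same bound using none of these results.

\begin{theorem}\label{THM:odd}
    For every positive odd integer $r$, we have $\gamma(r)\le\frac12-\frac1{2r}<\frac12$.
\end{theorem}

The reduction in our proof has the same target as the one in~\cite{HLZZZ25}, but it takes a single step and needs neither a classification of three-edge hypergraphs nor supersaturation. In the counting step we replace various parts of an edge by one common set of new vertices, a configuration that is also used in~\cite{CLYZ26}. Our point is that it suffices to sample the vertices independently and uniformly, and to use an odd number of parts arranged around a circle. The convexity estimate is then the classical one familiar from proofs of Mantel's theorem and from~\cite{Cae83,Sid89}, and parity does the rest. The circular arrangement is borrowed from Katona~\cite{Kat72}.

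With no further work, we also recover the result of~\cite{HLZZZ25} for even uniformity.

\begin{theorem}\label{THM:even}
    If $r$ is even and $F\not\cong\mathbb{T}_r$ is an $r$-graph with three edges, then $\pi(F)\le\frac12-\frac1{2r-2}$.
\end{theorem}

Section~\ref{SEC:prelim} fixes notation and records a deletion lemma. Both theorems are proved in Section~\ref{SEC:Proof}, and Section~\ref{SEC:Remarks} gives a refinement and a question.

\section{Preliminaries}\label{SEC:prelim}
For $0\le i\le r/2$, define the \emph{suspended expanded triangle}
\begin{align*}
    \T\coloneqq\left\{E,~(E\setminus A)\cup C,~(E\setminus B)\cup C\right\},
\end{align*}
where $E$ is an $r$-set, $A$ and $B$ are disjoint $i$-subsets of $E$, and $C$ is an $i$-set disjoint from $E$. For $i=0$ this is a single edge.

The following lemma is standard (see e.g.~\cite{KMV15}).

\begin{lemma}\label{LEMMA:deletion}
    From any $n$-vertex $r$-graph one can delete at most $3r\binom{n}{r-1}$ edges so that every $(r-1)$-set lies either in no remaining edge or in more than $3r$ of them.
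\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:deletion}]
    While some $(r-1)$-set lies in at least one and at most $3r$ edges, delete those edges. No $(r-1)$-set is used twice.
\end{proof}

\section{Proofs of Theorems~\ref{THM:odd} and~\ref{THM:even}}\label{SEC:Proof}

\subsection{Reduction}\label{SUBSEC:Reduction}
We first deduce both theorems from the following estimate, which is proved in Section~\ref{SUBSEC:count}.

\begin{theorem}\label{THM:suspension}
    If $0\le i<r/2$, then $\ex(n,\T)\le\frac{i}{2i+1}\cdot\frac{n^r}{r!}$ for every $n\ge1$.
\end{theorem}

\begin{lemma}\label{LEMMA:reduction}
    Let $F$ be an $r$-graph with three edges that is not an expanded triangle. Then there is an integer $0\le i<r/2$ such that $\ex(n,F)\le\ex(n,\T)+3r\binom{n}{r-1}$ for every $n\ge1$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:reduction}]
    Label the edges $E_1,E_2,E_3$ of $F$ so that $C$ is smallest among the disjoint sets
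    \begin{align*}
        A_0\coloneqq(E_1\cap E_3)\setminus E_2,\qquad
        B_0\coloneqq(E_1\cap E_2)\setminus E_3,\qquad
        C\coloneqq(E_2\cap E_3)\setminus E_1,
    \end{align*}
    and let $i\coloneqq|C|$. Each edge contains two of these sets. Hence $2i\le r$, and equality would make $F$ an expanded triangle. Choose $i$-sets $A\subseteq A_0$ and $B\subseteq B_0$. Then $E_1$ and
    \begin{align*}
        E_2'\coloneqq(E_1\setminus A)\cup C,\qquad E_3'\coloneqq(E_1\setminus B)\cup C
    \end{align*}
    form $\T$. For $t\in\{2,3\}$, every vertex that $E_t$ shares with another edge of $F$ belongs to $E_t'$. So $F$ is obtained from $\T$ by exchanging some vertices of the edges $E_2'$ and $E_3'$ for new vertices, each of which is used in only one edge.

    Now apply Lemma~\ref{LEMMA:deletion} to an $n$-vertex $F$-free $r$-graph, and let $\cG$ be what remains. In any edge of $\cG$, any vertex can be exchanged in more than $3r$ ways (counting the vertex itself) to give an edge of $\cG$. Since $F$ has at most $3r$ vertices, we could carry out the above exchanges on a copy of $\T$ in $\cG$ one at a time, always choosing an unused vertex. This would produce a copy of $F$. Thus $\cG$ is $\T$-free, and the lemma follows.
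\end{proof}

\begin{proof}[Proof of Theorems~\ref{THM:odd} and~\ref{THM:even}]
    In both theorems the three-edge $r$-graph $F$ under consideration is not an expanded triangle. By Lemma~\ref{LEMMA:reduction} and Theorem~\ref{THM:suspension}, there is an integer $0\le i<r/2$ with
    \begin{align*}
        \pi(F)\le\frac{i}{2i+1}=\frac12-\frac{1}{2(2i+1)}.
    \end{align*}
    Finally, $2i+1\le r$ if $r$ is odd, and $2i+1\le r-1$ if $r$ is even.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:suspension}}\label{SUBSEC:count}

\begin{proof}[Proof of Theorem~\ref{THM:suspension}]
    The case $i=0$ is trivial, so let $i\ge1$. Let $\cG$ be a $\T$-free $r$-graph on $n$ vertices, and put $p\coloneqq r!\,|\cG|/n^r$. We must show that $p\le i/(2i+1)$.

    Choose vertices $x_1,\dots,x_r,y_1,\dots,y_i$ independently and uniformly at random, and let $e\coloneqq\{x_1,\dots,x_r\}$. Then $\mathbb{P}[e\in\cG]=p$. (If a vertex is repeated, then $e$ is too small to be an edge.) Place the indices $1,\dots,2i+1$ around a circle, and for $j\in\mathbb{Z}_{2i+1}$ let $I_j\coloneqq\{j+1,\dots,j+i\}$ be the arc of $i$ indices following $j$. Define
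    \begin{align*}
        e_j\coloneqq\{x_s\colon s\in\{1,\dots,r\}\setminus I_j\}\cup\{y_1,\dots,y_i\}.
    \end{align*}
    Given the variables $x_s$ with $s\notin I_j$, the events $e\in\cG$ and $e_j\in\cG$ are independent and have the same conditional probability $q$. Since $\mathbb{E}[q]=p$, the Cauchy--Schwarz inequality gives
    \begin{align}\label{equ:CS}
        \mathbb{P}[e\in\cG\text{ and }e_j\in\cG]=\mathbb{E}[q^2]\ge p^2.
    \end{align}

    \begin{claim}\label{CLAIM:arcs}
        If $I_j\cap I_k=\emptyset$, then $e,e_j,e_k$ are never all edges of $\cG$.
    \end{claim}
    \begin{proof}[Proof of Claim~\ref{CLAIM:arcs}]
        Suppose that they are. Then $A\coloneqq\{x_s\colon s\in I_j\}$ and $B\coloneqq\{x_s\colon s\in I_k\}$ are disjoint $i$-subsets of $e$. As $|e_j|=|e_k|=r$, the set $C\coloneqq\{y_1,\dots,y_i\}$ has size $i$ and misses both $e\setminus A$ and $e\setminus B$, whose union is $e$. So $e,e_j,e_k$ form a copy of $\T$, a contradiction.
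    \end{proof}

    Let $J\coloneqq\{j\in\mathbb{Z}_{2i+1}\colon e\in\cG\text{ and }e_j\in\cG\}$. The arcs $I_j$ and $I_{j+i}$ are disjoint, so by Claim~\ref{CLAIM:arcs} the set $J$ is disjoint from its translate $J+i$. Therefore $2|J|\le2i+1$, that is, $|J|\le i$. Since $J$ is empty unless $e\in\cG$, summing~\eqref{equ:CS} over $j$ yields
    \begin{align*}
        (2i+1)\,p^2\le\mathbb{E}\bigl[|J|\bigr]\le i\,p.
    \end{align*}
    Hence $p\le i/(2i+1)$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}
The bound $\pi(\T)\le i/r$ for $1\le i\le r/2$, stated in~\cite{HLZZZ25} and proved in~\cite{CLYZ26}, also follows from the argument of Section~\ref{SUBSEC:count} if parity is replaced by Katona's count~\cite{Kat72}. Place all $r$ indices around the circle, so that there are $r$ arcs $I_j$ of length $i$. Inequality~\eqref{equ:CS} and Claim~\ref{CLAIM:arcs} are unchanged, so the arcs indexed by $J$ pairwise intersect. If $I_j$ is one of them, then each of the others is $I_{j+s}$ or $I_{j+s-i}$ for some $1\le s\le i-1$, and for each $s$ these two arcs are disjoint. Thus $|J|\le i$ and $rp^2\le ip$, which gives
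\begin{align*}
    \ex(n,\T)\le\frac{i}{r}\cdot\frac{n^r}{r!}\qquad\text{for every $n\ge1$}.
\end{align*}
For $r=2$ and $i=1$, this is Mantel's bound $n^2/4$.

The gap in Theorem~\ref{THM:odd} tends to zero as $r$ grows, and the theorem is not sharp for small $r$. For example, it gives $\gamma(5)\le0.4$, whereas a flag algebra computation in~\cite{HLZZZ25} gives $\gamma(5)<0.305$. Our argument does not settle the following question.

\begin{problem}
    Is there a constant $c>0$ such that $\gamma(r)\le1/2-c$ for all odd $r$?
\end{problem}

\end{document}
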